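\documentclass[11pt,a4paper]{amsart}

\usepackage[margin=3.2cm]{geometry}
\usepackage{amssymb,mathtools,enumitem,hyperref}
\setlist[enumerate]{label=\textup{(\alph*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ulambda}{{\underline{\lambda}}}
\newcommand{\umu}{{\underline{\mu}}}
\newcommand{\unu}{{\underline{\nu}}}
\newcommand{\usigma}{{\underline{\sigma}}}
\newcommand{\utau}{{\underline{\tau}}}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title{Comparing transitivity types in wreath products with symmetric groups}
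\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subset of the wreath product $G\wr S_n$ can be transitive on coloured set partitions of various types. We determine exactly when transitivity of one type implies transitivity of another, for all pairs of types and all finite nilpotent groups $G$. The answer is a system of inequalities indexed by the characters of $G$. This extends the Livingstone--Wagner theorem of Klawuhn and Schmidt, which covers parabolic types for abelian $G$, and it leads to proofs of both of their conjectures on double partitions. For an arbitrary finite group $G$, the inequalities are still sufficient, and they are necessary if multisets are allowed. For subsets, necessity fails when $G=\SL_2(5)$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A permutation group that is transitive on one family of objects is often forced to be transitive on another. The best known instance is due to Livingstone and Wagner~\cite{LW}: for $1\le t\le n/2$, a subgroup of $S_n$ that is transitive on the $t$-subsets of $[n]=\{1,\dots,n\}$ is also transitive on the $(t-1)$-subsets.

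Such statements make sense without a group structure. If a finite group $W$ acts on $\Omega$, then a non-empty subset $Y$ of $W$ is \emph{transitive} on $\Omega$ if the number of $w\in Y$ with $wa=b$ is the same for all $a,b\in\Omega$. We use the same definition for multisets. Martin and Sagan proved the following theorem, in which $\unlhd$ is the dominance order.

\begin{theorem}[\cite{MS}]\label{thm:MS}
Let $\sigma\unlhd\tau$ be partitions of $n$. A subset of $S_n$ that is transitive on the ordered set partitions of shape $\sigma$ is also transitive on those of shape $\tau$.
\end{theorem}

Klawuhn and Schmidt~\cite{KS} studied the corresponding question in $W=G\wr S_n$. They assume that $G$ is abelian, but their definitions apply to every finite group $G$. A \emph{type} $\usigma$ of size $n$ is an unordered list of \emph{rows} $(U_1,k_1),\dots,(U_m,k_m)$, where the $U_i$ are subgroups of $G$ and the \emph{lengths} $k_i$ are positive integers with sum $n$. A \emph{$\usigma$-tabloid} is an ordered set partition $(R_1,\dots,R_m)$ of $[n]$ with $|R_i|=k_i$, in which each element of $R_i$ is coloured with a coset in $G/U_i$. A subset of $W$ is \emph{$\usigma$-transitive} if it is transitive on the $\usigma$-tabloids. We write $\usigma\succeq\utau$ if every $\usigma$-transitive subset of $W$ is $\utau$-transitive.

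If $G\ne\{1\}$, then a \emph{double partition} $(\sigma,\rho)$ stands for the type with rows $(\{1\},\sigma_i)$ and $(G,\rho_j)$. It is \emph{parabolic} if $\rho$ has at most one part. The relation $\succeq$ was characterised for parabolic types as follows.

\begin{theorem}[{\cite[Theorem~5.10]{KS}}]\label{thm:KS}
Let $G$ be abelian. For parabolic types of size $n$, we have $(\sigma,(k))\succeq(\tau,(\ell))$ if and only if $k\le\ell$ and $\sigma\cup(k)\unlhd\tau\cup(\ell)$.
\end{theorem}

In this paper, we remove the restriction on the types and go beyond abelian groups. For a character $\phi$ of $G$, not necessarily irreducible, and a subgroup $U$, let $d_U(\phi)$ be the dimension of the space of $U$-fixed vectors in a module affording $\phi$. Define
\[
r_\usigma(\phi)=\sum_{i=1}^m\min\big(k_i,\,d_{U_i}(\phi)\big).
\]
Let $\xi^\usigma$ be the permutation character of $W$ on the $\usigma$-tabloids. Our main result is the following.

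\begin{theorem}\label{thm:main}
Let $G$ be a finite group and let $\usigma$ and $\utau$ be types of size $n$. Then the following are equivalent.
\begin{enumerate}
\item $r_\usigma(\phi)\ge r_\utau(\phi)$ for every character $\phi$ of $G$.
\item Every irreducible constituent of $\xi^\utau$ is a constituent of $\xi^\usigma$.
\item Every $\usigma$-transitive multiset in $G\wr S_n$ is $\utau$-transitive.
\end{enumerate}
These conditions imply $\usigma\succeq\utau$. If $G$ is nilpotent, in particular if $G$ is abelian, then they are equivalent to $\usigma\succeq\utau$.
\end{theorem}

In (a), it is enough to test sums of at most $n$ irreducible characters. For trivial $G$, condition (a) is the dominance order, so we recover Theorem~\ref{thm:MS}.

The last assertion takes most of the work. For abelian $G$, the equivalence of (b) and $\usigma\succeq\utau$ is stated in \cite[Section~5]{KS} as a consequence of the description of transitive sets as designs. That description gives one direction. The other one needs a subset, without repeated elements, that distinguishes the two types, and we construct such a subset. Some hypothesis on $G$ is needed here, since the last assertion fails for $G=\SL_2(5)$ and every $n$ (Example~\ref{ex:SL}).

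\subsection{Double partitions}

In the symmetry group $C_2\wr S_n$ of the cube, every type is a double partition. Two rules that produce relations between double partitions are proved in~\cite{KS}. The \emph{dominance rule} replaces $\sigma$ and $\rho$ by partitions that dominate them. The \emph{sum rule} replaces a part $x+k$ of $\sigma$ and a part $y\ge x$ of $\rho$ by $x$ and $y+k$, respectively, where parts may be zero. Write $c_\lambda(x)=\sum_i\min(\lambda_i,x)$ for a partition~$\lambda$.

\begin{theorem}\label{thm:double}
Let $G$ be a non-trivial finite nilpotent group and let $(\sigma,\rho)$ and $(\tau,\pi)$ be double partitions of size $n$. Then the following are equivalent.
\begin{enumerate}
\item $(\sigma,\rho)\succeq(\tau,\pi)$.
\item $c_\sigma(b)+c_\rho(a)\ge c_\tau(b)+c_\pi(a)$ for all integers $0\le a\le b$.
\item $(\tau,\pi)$ arises from $(\sigma,\rho)$ by repeated use of the dominance and sum rules.
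\item There is a partition $\widetilde\rho$ of $|\rho|$ with $\rho\unlhd\widetilde\rho\subseteq\pi$ and $\sigma\cup\widetilde\rho\unlhd\tau\cup\pi$.
\end{enumerate}
\end{theorem}

For abelian $G$, the equivalences (a)$\Leftrightarrow$(c) and (a)$\Leftrightarrow$(d) are Conjectures~5.13 and~5.14 of~\cite{KS}. The former was verified there for $G=C_2$ and $n\le25$. Theorem~\ref{thm:KS} is the case $\rho=(k)$, $\pi=(\ell)$ of (a)$\Leftrightarrow$(d). The two rules extend to arbitrary types \cite[Remark~5.15]{KS}. We show that, for abelian $G$ and $n\ge4$, they generate the whole relation $\succeq$ precisely when $G$ is cyclic of prime power order.

We mention some related work. The constituents of $\xi^\usigma$ for abelian $G$ are described by a colouring procedure in \cite[Theorem~4.9]{KS}. When moreover all $U_i$ are trivial, a dominance criterion is given by Janopaul-Naylor and Vinroot~\cite{JV}. For arbitrary $G$, Scarabotti~\cite{Sca} expresses the multiplicities in terms of Kostka numbers. A Livingstone--Wagner theorem for subsets of general linear groups is due to Ernst and Schmidt~\cite{ES}.

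The paper is arranged as follows. Section~\ref{sec:prelim} contains background material. In Section~\ref{sec:types}, we describe the constituents of $\xi^\usigma$ by inequalities. In Section~\ref{sec:comparison}, we prove Theorems~\ref{thm:main} and~\ref{thm:double}, up to the construction of subsets, which is carried out in Section~\ref{sec:existence}. We close with two open problems.

\section{Transitivity and characters}\label{sec:prelim}

We first set up the character theory that we use. General references are \cite{Serre} and \cite[Chapter~I and its Appendix~B]{Mac}.

\subsection{Transitive subsets}

Let $K$ be a finite group. For $\psi\in\Irr(K)$, let $I(\psi)$ be the span of the matrix coefficients of a representation affording $\psi$. Every function $f:K\to\CC$ is uniquely a sum of components $f_\psi\in I(\psi)$. We say that $f$ \emph{involves} $\psi$ if $f_\psi\ne0$. By Schur orthogonality, this happens if and only if $\sum_{w\in K}f(w)w$ does not annihilate the module affording $\overline\psi$.

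Let a finite group $W$ act transitively on $\Omega$ with permutation character $\xi$. The sets $\{w\in W:wa=b\}$ with $a,b\in\Omega$ are the left cosets of the point stabilisers. We call a function on $W$ \emph{null} if it sums to zero over each of them. The null functions form a vector space that is closed under left translation. Let $\one_Y$ denote the multiplicity function of a multiset $Y$. For subsets, part (b) of the next lemma is \cite[Theorem~2.5]{KS}.

\begin{lemma}\label{lem:null}
With this notation, the following hold.
\begin{enumerate}
\item A function on a subgroup $K$ of $W$, extended by zero, is null if and only if it involves no constituent of $\xi\down_K$.
\item A non-empty multiset $Y$ in $W$ is transitive on $\Omega$ if and only if $\one_Y$ involves no non-trivial constituent of $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
A function $f$ is null exactly when $\sum_wf(w)w$ annihilates $\CC\Omega$. Since $\xi$ is real, this gives (a). Moreover, $Y$ is transitive exactly when $\one_Y-|Y|/|W|$ is null, so (b) follows from (a).
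\end{proof}

\subsection{Partitions}

Let $\lambda'$ be the conjugate of a partition $\lambda$, so that $c_\lambda(x)=\lambda'_1+\dots+\lambda'_x$. We only use $\unlhd$ for partitions of equal size. For such partitions, $\lambda\unlhd\mu$ is equivalent to $c_\lambda\ge c_\mu$. The partition $\lambda\cup\mu$ consists of the parts of $\lambda$ and $\mu$, and $c_{\lambda\cup\mu}=c_\lambda+c_\mu$. The containment $\lambda\subseteq\mu$ of diagrams holds if and only if $c_\mu-c_\lambda$ is non-decreasing.

Let $\psi^\lambda$ be the irreducible character of the symmetric group indexed by $\lambda$, and let $\kappa^\mu$ be the permutation character on the cosets of the Young subgroup $S_\mu$. By Young's rule, the multiplicity of $\psi^\lambda$ in $\kappa^\mu$ is a Kostka number, which is positive if and only if $\mu\unlhd\lambda$. Consequently, the constituents of $\sgn\cdot\kappa^{\lambda'}$ are the $\psi^\nu$ with $\nu\unlhd\lambda$. The Gale--Ryser theorem \cite{Gale,Ryser} states that $\mu\unlhd\lambda$ if and only if there is a zero-one matrix with row sums $\mu$ and column sums $\lambda'$.

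\subsection{Characters of wreath products}

From now on, $G$ is a finite group, written multiplicatively, and $W=G\wr S_n$. Let $\phi$ and $\psi$ be the characters of a $G$-module $E$ and an $S_k$-module $F$. We write $\phi\wr\psi$ for the character of the $(G\wr S_k)$-module $E^{\otimes k}\otimes F$. The trivial character of $S_k$ is denoted by $1_k$ or $1$. The symbol $\circ$ denotes the induction product, both for symmetric groups and for wreath products. We use the standard identities
\begin{align}
(\phi_1+\phi_2)\wr1_k&=\sum_{j=0}^k(\phi_1\wr1_j)\circ(\phi_2\wr1_{k-j}),\label{eq:add}\\
(\phi\wr\psi_1)\circ(\phi\wr\psi_2)&=\phi\wr(\psi_1\circ\psi_2),\label{eq:mult}\\
(\alpha\wr1_k)\up_{A\wr S_k}^{G\wr S_k}&=(\alpha\up_A^G)\wr1_k,\label{eq:ind}
\end{align}
where $\alpha$ is a character of a subgroup $A$ of $G$.

Let $\Lambda_n(G)$ be the set of partition-valued functions $\ulambda$ on $\Irr(G)$ of total size $n$. For $\ulambda\in\Lambda_n(G)$, let $\chi^\ulambda$ be the induction product of the characters $\theta\wr\psi^{\ulambda(\theta)}$ over all $\theta\in\Irr(G)$. The $\chi^\ulambda$ are the distinct irreducible characters of $W$.

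\section{Notions of transitivity}\label{sec:types}

\subsection{Transitivity types}

For $J\subseteq[n]$, we view $G\wr S_J$ as a subgroup of $W$. For $V\le G$, let $V^{(j)}$ be the copy of $V$ in the $j$-th factor of $G^n$. The group $W$ is transitive on the $\usigma$-tabloids. The stabiliser of a tabloid with set partition $(R_1,\dots,R_m)$ is a direct product, whose $i$-th factor is conjugate to $U_i\wr S_{R_i}$ in $G\wr S_{R_i}$. For each $j\in R_i$, this factor contains a group $V^{(j)}$ with $V$ conjugate to $U_i$. A function that is null for this action is called \emph{$\usigma$-null}.

Let $\usigma(U)$ be the partition formed by the lengths of the rows of $\usigma$ with subgroup $U$. Note that $d_U(\phi)$ is additive in $\phi$. It does not change if $U$ is replaced by a conjugate or $\phi$ by a Galois conjugate. By Frobenius reciprocity, the permutation character of $G$ on $G/U$ is
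\[
\gamma_U=\sum_{\theta\in\Irr(G)}d_U(\theta)\,\theta.
\]

\subsection{Constituents of the permutation characters}

By \eqref{eq:ind}, the character $\xi^\usigma$ is the induction product of the characters $\gamma_{U_i}\wr1_{k_i}$. A \emph{splitting} of $\usigma$ expresses each $k_i$ as a sum of non-negative integers $k_{i,\theta,j}$, where $\theta\in\Irr(G)$ and $1\le j\le d_{U_i}(\theta)$. Given a splitting, let $\umu(\theta)$ be the partition formed by all $k_{i,\theta,j}$ with this $\theta$. From \eqref{eq:add} and \eqref{eq:mult}, we obtain the known formula (compare \cite{KS,Sca})
\begin{equation}\label{eq:kostka}
\langle\xi^\usigma,\chi^\ulambda\rangle=\sum_{\text{splittings}}\ \prod_{\theta\in\Irr(G)}\big\langle\kappa^{\umu(\theta)},\psi^{\ulambda(\theta)}\big\rangle,
\end{equation}
where a factor is zero if the two partitions differ in size. Let $M_\usigma$ be the set of those $\ulambda\in\Lambda_n(G)$ for which \eqref{eq:kostka} is non-zero. We turn membership of $M_\usigma$ into a flow problem by reading $\ulambda$ column by column.

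\begin{definition}
A \emph{column} is a pair $(\theta,\ell)$ of a character $\theta\in\Irr(G)$ and a positive integer $\ell$, its \emph{length}. A list of columns $(\theta_1,\ell_1),\dots,(\theta_e,\ell_e)$ \emph{fits into} $\usigma$ if there are integers $x_{ia}$ such that, for all $i\in[m]$ and $a\in[e]$,
\[
0\le x_{ia}\le d_{U_i}(\theta_a),\qquad\sum_{i}x_{ia}=\ell_a,\qquad\sum_{a}x_{ia}\le k_i.
\]
\end{definition}

The \emph{columns of} $\ulambda$ are the pairs $(\theta,\ulambda(\theta)'_j)$ with $\ulambda(\theta)'_j>0$. Up to order, every list of columns of total length $n$ is the list of columns of a unique $\ulambda\in\Lambda_n(G)$.

\begin{lemma}\label{lem:flow}
A list $(\theta_1,\ell_1),\dots,(\theta_e,\ell_e)$ fits into $\usigma$ if and only if
\begin{equation}\label{eq:cut}
\sum_{a\in C}\ell_a\le r_\usigma\Big(\sum_{a\in C}\theta_a\Big)\quad\text{for all $C\subseteq[e]$}.
\end{equation}
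Moreover, it fits into $\usigma$ if and only if it is part of a list of total length $n$ that fits into $\usigma$.
\end{lemma}

\begin{proof}
Consider the network with an arc of capacity $\ell_a$ from the source to column $a$, an arc of capacity $d_{U_i}(\theta_a)$ from column $a$ to row $i$, and an arc of capacity $k_i$ from row $i$ to the sink. The list fits if and only if there is an integral flow of value $\sum_a\ell_a$. The least capacity of a cut with exactly the columns in $C$ on the side of the source is
\[
\sum_{a\notin C}\ell_a+\sum_{i=1}^m\min\Big(k_i,\sum_{a\in C}d_{U_i}(\theta_a)\Big).
\]
The first assertion is now the max-flow min-cut theorem. For the second, note that sublists of fitting lists fit. Since $d_U(1_G)=1$ for all $U$, a fitting list can be completed by columns $(1_G,1)$.
\end{proof}

\begin{theorem}\label{thm:constituents}
Let $\ulambda\in\Lambda_n(G)$. Then $\ulambda\in M_\usigma$ if and only if the columns of $\ulambda$ fit into~$\usigma$, that is, if and only if they satisfy \eqref{eq:cut}.
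\end{theorem}

\begin{proof}
By \eqref{eq:kostka} and Young's rule, $\ulambda\in M_\usigma$ if and only if some splitting has $\umu(\theta)\unlhd\ulambda(\theta)$ for all $\theta$. By the Gale--Ryser theorem, this says that for each $\theta$ there is a zero-one matrix with row sums $k_{i,\theta,j}$ and column sums $\ulambda(\theta)'$. Given such matrices, add up the $d_{U_i}(\theta)$ rows that belong to the same $i$ in each of them, and place the results side by side. The entries $x_{ia}$ of this matrix show that the columns of $\ulambda$ fit into $\usigma$.

Conversely, let $(x_{ia})$ show that they fit. As the total length is $n$, the row sums equal~$k_i$. The entries of row $i$ in the columns with character $\theta$ are at most $d_{U_i}(\theta)$, so they form a sum of $d_{U_i}(\theta)$ zero-one vectors. These vectors give a splitting together with the required matrices.
\end{proof}

The following variant is needed in Section~\ref{sec:existence}.

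\begin{corollary}\label{cor:restriction}
Let $J_1,\dots,J_e$ be disjoint non-empty subsets of $[n]$, let $K=\prod_aG\wr S_{J_a}$, and let $\theta_1,\dots,\theta_e\in\Irr(G)$. The irreducible character $\bigotimes_a(\theta_a\wr\sgn)$ of $K$ is a constituent of $\xi^\usigma\down_K$ if and only if the columns $(\theta_a,|J_a|)$ fit into $\usigma$.
\end{corollary}

\begin{proof}
First let the $J_a$ cover $[n]$, and let $\ulambda$ have the given columns. By \eqref{eq:mult}, the constituents of the character induced to $W$ are the $\chi^\unu$ with $\unu(\theta)\unlhd\ulambda(\theta)$ for all $\theta$. By the first sentence of the preceding proof, one of these $\unu$ lies in $M_\usigma$ if and only if $\ulambda$ does. Now apply Frobenius reciprocity and Theorem~\ref{thm:constituents}.

In general, the character is a constituent of $\xi^\usigma\down_K$ if and only if its product with some irreducible character of the remaining factors $G^{(j)}$ is a constituent of the restriction to $K\times\prod_jG^{(j)}$. By the first case, this means that the list can be completed by columns of length $1$ to a fitting list of total length $n$. As in Lemma~\ref{lem:flow}, this is possible exactly when the list fits.
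\end{proof}

\section{Comparison of transitivity types}\label{sec:comparison}

\subsection{The general criterion}

We can now prove the main theorem, apart from the construction in Section~\ref{sec:existence}, which does not depend on the present section.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition (b) says that $M_\utau\subseteq M_\usigma$. By Theorem~\ref{thm:constituents}, it follows from~(a), and only sums of at most $n$ irreducible characters are used.

Assume (b), and let $\phi=\theta_1+\dots+\theta_e$ with $\theta_a\in\Irr(G)$. For each row $(U_i,k_i)$ of $\utau$, choose integers $0\le x_{ia}\le d_{U_i}(\theta_a)$ with $\sum_ax_{ia}=\min(k_i,d_{U_i}(\phi))$. Put $\ell_a=\sum_ix_{ia}$ and $C=\{a:\ell_a>0\}$. The columns $(\theta_a,\ell_a)$ with $a\in C$ fit into $\utau$. By Lemma~\ref{lem:flow} and Theorem~\ref{thm:constituents}, they are among the columns of some $\ulambda\in M_\utau\subseteq M_\usigma$, so they also fit into $\usigma$. Therefore
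\[
r_\utau(\phi)=\sum_{a\in C}\ell_a\le r_\usigma\Big(\sum_{a\in C}\theta_a\Big)\le r_\usigma(\phi),
\]
which is (a).

By Lemma~\ref{lem:null}, (b) implies (c), and (c) clearly implies $\usigma\succeq\utau$. Suppose that (b) fails, and let $\chi$ be a constituent of $\xi^\utau$ but not of $\xi^\usigma$. Then $\chi$ is non-trivial, and none of its Galois conjugates occurs in the rational character $\xi^\usigma$. The sum of these conjugates is integer-valued. Adding a large integer gives the multiplicity function of a multiset, which by Lemma~\ref{lem:null} violates (c). If $G$ is nilpotent, then Theorem~\ref{thm:existence} below provides even a subset that is $\usigma$-transitive and not $\utau$-transitive.
\end{proof}

\subsection{Chains of subgroups}

It is convenient to treat the dominance rule and the sum rule as one operation. We allow rows of length $0$ to be added to or removed from a type at will.

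\begin{definition}
Let $(U,x+k)$ and $(V,y)$ be two rows of a type, where $U\le V$, $0\le x\le y$ and $k\ge1$. Replacing them by $(U,x)$ and $(V,y+k)$ is called a \emph{transfer}.
\end{definition}

For $U<V$, this is the sum rule in the form of \cite[Remark~5.15]{KS}. For $U=V$, it is an instance of the dominance rule. Conversely, every instance of the dominance rule is a sequence of transfers with $U=V$ and $k=1$. Closely related moves on compositions describe the exponents of key polynomials, as was conjectured by Monical, Tokcan and Yong~\cite{MTY} and proved by Fan, Guo, Peng and Sun~\cite{FGPS}. The step (b)$\Rightarrow$(c) below is an analogue of their theorem, and we prove it directly.

\begin{theorem}\label{thm:chain}
Let $G$ be nilpotent and let $V_1<\dots<V_t$ be subgroups of $G$. Assume that, for each $i<t$, some linear character of $G$ is trivial on $V_i$ but not on $V_{i+1}$. Let $\usigma$ and $\utau$ be types of size $n$ that use only these subgroups. Then the following are equivalent.
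\begin{enumerate}
\item $\usigma\succeq\utau$.
\item $\sum_ic_{\usigma(V_i)}(x_i)\ge\sum_ic_{\utau(V_i)}(x_i)$ for all integers $x_1\ge\dots\ge x_t\ge0$.
\item $\utau$ arises from $\usigma$ by transfers that use only the subgroups $V_1,\dots,V_t$.
\item $\xi^\usigma-\xi^\utau$ is a character or zero.
\end{enumerate}
\end{theorem}

The assumption on linear characters holds for every chain in an abelian group, and for the chain $\{1\}<G$ in a non-trivial nilpotent group.

\begin{proof}
(a)$\Rightarrow$(b). Let $\theta_1,\dots,\theta_{t-1}$ be linear characters as in the assumption, and put $\theta_t=1_G$ and $x_{t+1}=0$. Then $\phi=\sum_i(x_i-x_{i+1})\theta_i$ satisfies $d_{V_i}(\phi)=x_i$ for all $i$. Apply Theorem~\ref{thm:main}.

(b)$\Rightarrow$(c). For each $i$, take $n$ \emph{slots} of \emph{level} $i$, and distribute the parts of $\usigma(V_i)$ over them in any order, padded with zeros. Do the same for $\utau$. Let $\sigma_R$ and $\tau_R$ be the numbers placed in slot $R$. The \emph{boxes} of $\usigma$ are the pairs $(R,j)$ with $1\le j\le\sigma_R$, and similarly for~$\utau$. Write $(R,j)\le(R',j')$ if $j\le j'$ and the level of $R$ is at most that of $R'$.

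Let $X$ be a set of boxes of $\utau$. Let $x_i$ be the largest second entry of a box in $X$ of level at least $i$, or $0$ if there is no such box. Exactly $\sum_ic_{\usigma(V_i)}(x_i)$ boxes $b$ of $\usigma$ satisfy $b\le b'$ for some $b'\in X$, whereas $|X|\le\sum_ic_{\utau(V_i)}(x_i)$. By (b) and Hall's marriage theorem, there is a bijection $f$ from the boxes of $\usigma$ to those of $\utau$ with $b\le f(b)$ for all $b$.

We show that the existence of such a bijection implies (c), by induction on the number of boxes of $\utau$ that are not boxes of $\usigma$. If there are none, then $\usigma=\utau$. We may assume that $f$ fixes all common boxes. Indeed, if $b$ is a common box and $f(a)=b$ with $a\ne b$, we can exchange the images of $a$ and $b$.

Choose a slot $S$ of least level with $\sigma_S<\tau_S$, put $y=\sigma_S$, and let $(R,j)$ be the preimage of $(S,y+1)$. This is not a common box, so $\tau_R<j\le\sigma_R$ and $R\ne S$. The level of $R$ is at most that of $S$. Put $x=\min(\sigma_R-1,y)$ and $k=\sigma_R-x\ge1$. Then
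\[
(R,j)\le(R,x+1)\le(S,y+1)\quad\text{and}\quad\tau_R\le x\le y.
\]
After exchanging the images of $(R,j)$ and $(R,x+1)$, we have $f(R,x+1)=(S,y+1)$.

Now perform the transfer that moves $(R,x+i)$ to $(S,y+i)$ for $1\le i\le k$, and let each moved box keep its image. We check that $b\le f(b)$ still holds. The first moved box becomes equal to its image. If $k\ge2$, then $x=y$, so the other moved boxes keep their second entries. They were not common boxes, so their images were not boxes of $\usigma$. By the choice of $S$, these images have level at least that of $S$, as required. The transfer removes no box of $\utau$ and adds $(S,y+1)$, so the induction hypothesis applies.

(c)$\Rightarrow$(d). It is enough to treat one transfer, and we may disregard the other rows. Since $U\le V$, we have $\gamma_U=\gamma_V+\phi$, where $\phi$ is a character or zero. By \eqref{eq:add} and \eqref{eq:mult}, the difference of the two permutation characters is
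\[
\sum_{j=0}^{x+k}(\phi\wr1_j)\circ\Big(\gamma_V\wr\big(\kappa^{(x+k-j,\,y)}-\kappa^{(x-j,\,y+k)}\big)\Big),
\]
where $\kappa^{(a,b)}=0$ for $a<0$. Young's rule gives $\kappa^{(a,b)}=\sum_{i=0}^{\min(a,b)}\psi^{(a+b-i,i)}$. Since $x-j\le\min(x+k-j,y)$, every summand is a character or zero.

(d)$\Rightarrow$(a). This follows from Lemma~\ref{lem:null}.
\end{proof}

Restricting (d) to a subgroup and counting trivial constituents gives a statement about orbits. For $S_n$, it appears in~\cite{MS}.

\begin{corollary}
If the conditions of Theorem~\ref{thm:chain} hold, then every subgroup of $W$ has at least as many orbits on $\usigma$-tabloids as on $\utau$-tabloids.
\end{corollary}

We now deduce the two conjectures.

\begin{proof}[Proof of Theorem~\ref{thm:double}]
Theorem~\ref{thm:chain} for the chain $\{1\}<G$ shows that (a), (b) and (c) are equivalent. If (d) holds and $a\le b$, then
\[
c_\pi(a)-c_\rho(a)\le c_\pi(a)-c_{\widetilde\rho}(a)\le c_\pi(b)-c_{\widetilde\rho}(b)\le c_\sigma(b)-c_\tau(b),
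\]
which is (b). Conversely, assume (b) and define
\[
h(b)=\max_{0\le a\le b}\big(c_\pi(a)-c_\rho(a)\big),\qquad g=c_\pi-h.
\]
Then $h$ is non-decreasing, $h(0)=0$, and
\begin{equation}\label{eq:sandwich}
c_\pi-c_\rho\le h\le c_\sigma-c_\tau.
\end{equation}
In particular $g\le c_\rho$. For $b\ge n$, both bounds in \eqref{eq:sandwich} equal $|\pi|-|\rho|$, so $g(b)=|\rho|$.

We claim that $2g(b)\ge g(b-1)+g(b+1)$ for all $b\ge1$. If $g(b)=c_\rho(b)$, this follows from $g\le c_\rho$ and the concavity of $c_\rho$. Otherwise, the maximum defining $h(b)$ is not attained at~$b$. Then $h(b-1)=h(b)\le h(b+1)$, and the claim follows from the concavity of $c_\pi$.

Thus the integers $g(b)-g(b-1)$ are non-increasing and eventually zero, and so $g=c_{\widetilde\rho}$ for a partition $\widetilde\rho$ of $|\rho|$. As $h=c_\pi-c_{\widetilde\rho}$ is non-decreasing, we have $\widetilde\rho\subseteq\pi$. The two inequalities in \eqref{eq:sandwich} say that $\rho\unlhd\widetilde\rho$ and $\sigma\cup\widetilde\rho\unlhd\tau\cup\pi$.
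\end{proof}

For trivial $G$, both conjectures reduce to $\sigma\succeq\tau\Leftrightarrow\sigma\unlhd\tau$, which is contained in Theorem~\ref{thm:main}.

\subsection{Beyond chains}

Neither (c) nor (d) of Theorem~\ref{thm:chain} characterises $\succeq$ for general types, even when $G$ is abelian.

\begin{theorem}
Let $G$ be abelian and $n\ge4$. Transfers generate the relation $\succeq$ on all types of size $n$ if and only if $G$ is cyclic of prime power order or trivial.
\end{theorem}

\begin{proof}
The subgroups of these groups form a chain, so Theorem~\ref{thm:chain} applies. Every other abelian group has incomparable subgroups $P$ and $Q$. Consider the types
\[
\usigma:\ (P\cap Q,2),\ (PQ,1),\ (PQ,1)\qquad\text{and}\qquad\utau:\ (P,1),\ (Q,1),\ (PQ,2),
\]
each with $n-4$ further rows $(G,1)$. These further rows cancel in $r_\usigma-r_\utau$, and we ignore them. Fix $\phi$ and write $d_U=d_U(\phi)$. If $d_{PQ}=0$, then $d_{P\cap Q}\ge d_P+d_Q$, so $\min(2,d_{P\cap Q})\ge\min(1,d_P)+\min(1,d_Q)$. If $d_{PQ}\ge1$, then $r_\usigma(\phi)-r_\utau(\phi)=\min(2,d_{P\cap Q})-\min(2,d_{PQ})\ge0$. Hence $\usigma\succeq\utau$ by Theorem~\ref{thm:main}.

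A transfer can make an empty row non-empty only if $x=y=0$. In that case it replaces $(U,k)$ by $(V,k)$ with $U\le V$. So transfers never increase the number of non-empty rows whose subgroup does not contain $PQ$. This number is $1$ for $\usigma$ and $2$ for $\utau$.
\end{proof}

\begin{example}\label{ex:mult}
Let $G=C_2^3$ and $n=21$. Let $\alpha_1,\alpha_2,\alpha_3$ generate the group $\Irr(G)$, and let $\beta$ range over the other four non-trivial characters. Write a row $(U,k)$ as $[A,k]$, where $A$ is the group of characters that are trivial on $U$. Consider
\begin{align*}
\usigma:&\quad[\langle\alpha_i,\alpha_j\rangle,1]\ (i<j),\quad[\langle\alpha_i\rangle,2]\ (i=1,2,3),\quad\text{three copies of each }[\langle\beta\rangle,1],\\
\utau:&\quad[\Irr(G),1],\quad[\Irr(G),2],\quad[\langle\alpha_i\rangle,1]\ (i=1,2,3),\quad[\{1_G\},15].
\end{align*}
If $\phi$ contains $1_G$ at least twice, then $r_\usigma(\phi)=21$. If it contains $1_G$ once, then $r_\usigma(\phi)\ge18$ and $r_\utau(\phi)\le7$. Let $\phi$ not contain $1_G$, and let exactly $s$ of the $\alpha_i$ occur in $\phi$. If some $\beta$ occurs or $s\ge2$, then $r_\usigma(\phi)\ge s+3\ge r_\utau(\phi)$. Otherwise $\phi=m\alpha_i$, and both values are $2+\min(2,m)$. Hence $\usigma\succeq\utau$.

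Now let $\ulambda(1_G)=(15)$ and $\ulambda(\alpha_i)=(1,1)$ for all $i$. By \eqref{eq:kostka}, the multiplicity of $\chi^\ulambda$ is the number of ways to assign to each $\alpha_i$ two different rows $[A,k]$ with $\alpha_i\in A$, using each row at most $k$ times. For both types, $\alpha_i$ must receive the row with $A=\langle\alpha_i\rangle$. The remaining rows can be assigned in two ways for $\usigma$ and in three ways for $\utau$. So $\xi^\usigma-\xi^\utau$ has a negative multiplicity.
\end{example}

\section{Existence results}\label{sec:existence}

It remains to prove the following theorem.

\begin{theorem}\label{thm:existence}
Let $G$ be nilpotent and suppose that $M_\utau\not\subseteq M_\usigma$. Then $W$ has a subset that is $\usigma$-transitive but not $\utau$-transitive.
\end{theorem}

We construct a $\usigma$-null function with values in $\{0,\pm1\}$ and a $\usigma$-transitive set from which it can be subtracted. This is the familiar method of trades from design theory. The first lemma uses the switching of subquasigroups, as in Krotov, Potapov and Sokolova~\cite{KPS}. It relies on a theorem of Evans~\cite{Evans}: a Latin square of order $m$ is a subsquare of a Latin square of order $N$ whenever $N\ge2m$.

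\begin{lemma}\label{lem:latin}
Let $Q$ be a set of size $N$ and let $\Pi'$ be a non-empty set of prime divisors of~$N$. For $p\in\Pi'$, let $t_p:Q\to\{0,\pm1\}$ take each of the values $\pm1$ exactly $N/p$ times. Then there are subsets $S_{+1},S_{-1}$ of $Q^{\Pi'}$ and a number $\delta$ with the following properties.
\begin{enumerate}
\item Both sets meet every axis-parallel line in exactly $\delta N$ points.
\item If $\prod_pt_p(v_p)=\epsilon\ne0$, then $(v_p)$ lies in $S_\epsilon$ and not in $S_{-\epsilon}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $N$ is even, change half of the zeros of each $t_p$ to $1$ and the other half to $-1$. Let $S_\epsilon$ be the set on which the product of the new functions is $\epsilon$. If $\Pi'=\{3\}$, take $S_\epsilon=t_3^{-1}(\epsilon)$.

In the remaining case, $N$ is odd and $\Pi'$ contains a prime $p\ge5$. Put $h=\lfloor N/4\rfloor$. Apply Evans' theorem to the multiplication table of the cyclic group of order $2h$. We obtain a quasigroup $(X,*)$ of order $N$ with disjoint subsets $X_{+1},X_{-1}$ of size $h$ such that $X_\epsilon*X_{\epsilon'}\subseteq X_{\epsilon\epsilon'}$. For $p\in\Pi'\setminus\{3\}$ we have $N/p\le h$, so there is a bijection $b_p:Q\to X$ that maps $t_p^{-1}(\epsilon)$ into $X_\epsilon$ for $\epsilon=\pm1$. Let $z$ be the $*$-product of these $b_p(v_p)$, in a fixed order and bracketing. It is bijective in each of its variables.

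If $3\notin\Pi'$, define $S_\epsilon$ by the condition $z\in X_\epsilon$, so that $\delta=h/N$. If $3\in\Pi'$, choose $c:X\to\{0,\pm1\}$ that takes each value $N/3$ times and equals $\epsilon$ on $X_\epsilon$. Define $S_\epsilon$ by the condition $t_3(v_3)=\epsilon\,c(z)$. Since $t_3$ also takes each value $N/3$ times, (a) holds with $\delta=1/3$. In all cases, (b) holds by construction.
\end{proof}

The second lemma uses the description of rational characters of $p$-groups that underlies the Ritter--Segal theorem (see~\cite{Segal}). We write $\ZZ_p=\ZZ/p\ZZ$. A map into a finite set is \emph{balanced} on a subset of its domain if it takes all elements of that finite set equally often there.

\begin{lemma}\label{lem:pgroup}
Let $P$ be a $p$-group, let $\theta\in\Irr(P)$, and let $J$ be a non-empty finite set. There is a map $y:P\wr S_J\to\ZZ_p$ with $y(1)=0$ and the following properties.
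\begin{enumerate}
\item For each non-trivial linear character $\zeta$ of $\ZZ_p$, the function $\zeta(y)$ involves only characters $\eta\wr1$ with $\eta$ a Galois conjugate of $\theta$.
\item If $V\le P$, $d_V(\theta)=0$ and $j\in J$, then $y$ is balanced on every left coset of $V^{(j)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\theta$ is trivial, take $y=0$. Otherwise, as $p$-groups are monomial, $\theta$ is induced from a non-trivial linear character $\alpha$ of a subgroup $A$. The linear character $\beta=\alpha\wr1$ of $A\wr S_J$ has order $m$, a non-trivial power of $p$. Let $B$ be the kernel of $\beta^p$, and choose a left transversal of $B$ in $P\wr S_J$ that contains $1$. Define $y$ by
\[
\exp\big(2\pi\mathrm{i}\,y(zb)/p\big)=\beta(b)\qquad\text{for $z$ in the transversal and $b\in B$}.
\]
For non-trivial $\zeta$, the function $f=\zeta(y)$ satisfies $f(wb)=f(w)\beta^l(b)$ for all $w$ and all $b\in B$, where $l$ is some integer prime to $p$. Under right translation, $I(\psi)$ is a sum of modules affording $\psi$. So if $f$ involves $\psi$, then $\psi\down_B$ contains $\beta^l\down_B$. The character of $A\wr S_J$ induced from $\beta^l\down_B$ is the sum of the $\beta^{l'}$ with $0\le l'<m$ and $l'\equiv l\pmod p$. By~\eqref{eq:ind}, each $\beta^{l'}$ induces the irreducible character $\eta\wr1$, where $\eta=\alpha^{l'}\up^P$ is a Galois conjugate of $\theta$. Now Frobenius reciprocity gives (a).

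If $d_V(\theta)=0$, then the sum of the elements of $V^{(j)}$ annihilates the modules affording these $\eta\wr1$. Hence $\zeta(y)$ sums to zero over each left coset of $V^{(j)}$ for every non-trivial $\zeta$, which proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Take $\ulambda\in M_\utau\setminus M_\usigma$. By Theorem~\ref{thm:constituents}, some columns $(\theta_1,\ell_1),\dots,(\theta_e,\ell_e)$ of $\ulambda$ satisfy
\[
n\ge\ell_1+\dots+\ell_e>r_\usigma(\theta_1+\dots+\theta_e).
\]
This list fits into $\utau$ but not into $\usigma$. Moreover, $\usigma$ has a row $(U,k)$ with
\begin{equation}\label{eq:row}
d_U(\theta_1)+\dots+d_U(\theta_e)<k.
\end{equation}
Choose disjoint sets $J_a\subseteq[n]$ of sizes $\ell_a$, and enlarge them to sets $\widetilde J_a$ that partition $[n]$. Put
\[
K=\prod_{a=1}^eG\wr S_{J_a}\ \le\ L=\prod_{a=1}^eG\wr S_{\widetilde J_a}.
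\]
Let $Z$ be a left transversal of $L$ in $W$ that contains $1$. Let $\eps:W\to\{\pm1\}$ be the sign of the underlying permutation.

Since $G$ is nilpotent, $G=\prod_qG_q$ and $U=\prod_qU_q$ are the direct products of their Sylow subgroups, where $q$ ranges over the prime divisors of $|G|$. Accordingly, $\theta_a=\bigotimes_q\theta_{a,q}$ and $d_U(\theta_a)=\prod_qd_{U_q}(\theta_{a,q})$. Let $\Pi$ be the set of prime divisors of $|U|$. We can partition $[e]$ into $B_0=\{a:d_U(\theta_a)>0\}$ and non-empty sets $B_p$, indexed by a subset $\Pi'$ of $\Pi$, such that
\[
d_{U_p}(\theta_{a,p})=0\quad\text{for all $a\in B_p$}.
\]
Apply Lemma~\ref{lem:pgroup} to $\theta_{a,q}$ and compose with the projection $L\to G_q\wr S_{\widetilde J_a}$. This gives a map $y_{a,q}:L\to\ZZ_q$. For $i\in\{0\}\cup\Pi'$, put $x_{i,q}=\sum_{a\in B_i}y_{a,q}$.

\medskip\noindent\emph{Step 1: The trade.}
On each $\ZZ_q$, define $t(0)=1$, $t(1)=-1$ and $t(x)=0$ otherwise. Put
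\[
T_i=\prod_qt(x_{i,q}),\qquad T=\prod_{i\in\{0\}\cup\Pi'}T_i.
\]
Let $\Delta:W\to\{0,\pm1\}$ equal $\eps T$ on $K$ and vanish elsewhere. Then $\Delta(1)=1$.

As $t$ has mean zero, $T$ is a linear combination of products $\prod_{a,q}\zeta_{a,q}(y_{a,q})$ in which every character $\zeta_{a,q}$ is non-trivial. A product of matrix coefficients is a matrix coefficient of the tensor product. So by Lemma~\ref{lem:pgroup}(a), $T$ involves only characters $\bigotimes_a(\eta_a\wr1)$ of $L$, where $\eta_a=\bigotimes_q\eta_{a,q}$ and $\eta_{a,q}$ is a Galois conjugate of $\theta_{a,q}$. The restriction of $\eta_a\wr1$ to $G\wr S_{J_a}$ is a multiple of the character $\eta_a\wr1$ of that group. Hence $\Delta$, as a function on $K$, involves only characters $\bigotimes_a(\eta_a\wr\sgn)$ with such $\eta_a$, and it involves at least one of them.

We have $d_V(\eta_a)=d_V(\theta_a)$ for all $V\le G$. Thus the columns $(\eta_a,\ell_a)$ fit into $\utau$ but not into $\usigma$. By Corollary~\ref{cor:restriction} and Lemma~\ref{lem:null}, $\Delta$ is $\usigma$-null but not $\utau$-null.

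It now suffices to find a $\usigma$-transitive set $Y$ with
\begin{equation}\label{eq:conform}
\Delta^{-1}(1)\subseteq Y\quad\text{and}\quad\Delta^{-1}(-1)\cap Y=\emptyset.
\end{equation}
For then $\one_Y-\Delta$ is the indicator function of a second $\usigma$-transitive set of the same size. If both sets were $\utau$-transitive, then $\Delta$ would be $\utau$-null.

\medskip\noindent\emph{Step 2: Two auxiliary functions.}
For $p\in\Pi'$, a \emph{$p$-line} is a left coset in $L$ of a group $V^{(j)}$, where $V$ is conjugate to $U$ and $j\in\widetilde J_a$ for some $a\in B_p$. A \emph{line} is a $p$-line for some $p\in\Pi'$. We construct functions $F_{+1},F_{-1}:L\to\{0,1\}$ and a number $\delta$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item both functions depend only on the factors of $L$ with $a\notin B_0$,
\item both functions have mean $\delta$ on every line,
\item $F_\epsilon=1$ and $F_{-\epsilon}=0$ wherever $\prod_{p\in\Pi'}T_p=\epsilon\ne0$.
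\end{enumerate}
If $\Pi'=\emptyset$, take $F_{+1}=1$, $F_{-1}=0$ and $\delta=1/2$. Let $\Pi'\ne\emptyset$.

For each $q\in\Pi$, there is $\omega_q\in\Irr(G_q)$ with $d_{U_q}(\omega_q)=0$. To see this, factor out the last term of the upper central series of $G_q$ that does not contain $U_q$. The image of $U_q$ is non-trivial and central, so it acts by non-trivial scalars on some irreducible module. Define $y'_{a,q}:L\to\ZZ_q$ like $y_{a,q}$, with $\omega_q$ in place of $\theta_{a,q}$.

On each $\ZZ_q$, define $s(0)=1$ and $s(x)=-1$ otherwise, so that $s=t$ wherever $t\ne0$. Let $Q=\prod_{q\in\Pi}\ZZ_q$. For $p\in\Pi'$, define $v_p:L\to Q$ by its coordinates
\[
(v_p)_q=\sum_{a\in B_p}y'_{a,q}\quad(q\in\Pi\setminus\{p\}),\qquad
(v_p)_p=\begin{cases}x_{p,p}&\text{if }\prod_{q\ne p}s(x_{p,q})=1,\\1-x_{p,p}&\text{otherwise},\end{cases}
\]
where the product runs over the prime divisors $q\ne p$ of $|G|$. Since $t(1-x)=-t(x)$, we have $t((v_p)_p)=T_p$ wherever $T_p\ne0$.

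Parametrise a $p$-line $wV^{(j)}$ by the elements $(u_q)$ of $V=\prod_{q\in\Pi}V_q$. For $q\ne p$, the coordinate $(v_p)_q$ depends only on $u_q$, and it is balanced in $u_q$ by Lemma~\ref{lem:pgroup}(b). If all $u_q$ with $q\ne p$ are fixed, then so are the $x_{p,q}$ with $q\ne p$, and $(v_p)_p$ is balanced in $u_p$ by the same lemma. Therefore $v_p$ is balanced on every $p$-line, while $v_{p'}$ is constant there for $p'\ne p$.

Apply Lemma~\ref{lem:latin}, where $t_p$ is $t$ evaluated at the $\ZZ_p$-coordinate of $Q$. Let $F_\epsilon$ be the indicator function of the condition $(v_p)_{p\in\Pi'}\in S_\epsilon$. Then (i), (ii) and (iii) hold.

\medskip\noindent\emph{Step 3: The case $k=1$.}
By \eqref{eq:row}, we have $B_0=\emptyset$, and so $T_0=1$. Put
\[
Y=\{zw:z\in Z,\ w\in L,\ F_{\eps(w)}(w)=1\}.
\]
Then \eqref{eq:conform} follows from (iii). In particular $1\in Y$. Since $\eps$ is constant on lines, (ii) shows that $Y$ has density $\delta$ in every left coset in $W$ of every group $V^{(j)}$ with $V$ conjugate to $U$ and $j\in[n]$. The stabiliser of each $\usigma$-tabloid contains such a group, so $Y$ is $\usigma$-transitive.

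\medskip\noindent\emph{Step 4: The case $k\ge2$.}
Put $s_0=\prod_qs(x_{0,q})$, which equals $T_0$ wherever $T_0\ne0$. Define $f:W\to\{\pm1\}$ by
\[
f(zw)=\eps(zw)\big(2F_{s_0(w)}(w)-1\big)\qquad(z\in Z,\ w\in L).
\]
By (iii), $f=\Delta$ wherever $\Delta\ne0$, so $Y=f^{-1}(1)$ satisfies \eqref{eq:conform}. It remains to show that $f$ is $\usigma$-null. On $L$, we have
\[
2F_{s_0}-1=(2\delta-1)+(F_{+1}+F_{-1}-2\delta)+s_0\,(F_{+1}-F_{-1}).
\]
Since $k\ge2$, the character $\eps$ is non-trivial on the stabiliser of every $\usigma$-tabloid, and so $\eps$ is $\usigma$-null. As null functions are closed under left translation, it is enough to prove the following claim.

\smallskip
\emph{Let $u\in\{1,s_0\}$. Let $D$ be a function on $L$ that depends only on the factors with $a\notin B_0$ and sums to zero over every line. Then $\eps uD$, extended by zero, is $\usigma$-null.}
\smallskip

Fix a $\usigma$-tabloid. Let $R\subseteq[n]$ be its block for the row $(U,k)$, and let $H\le G\wr S_R$ be the corresponding factor of its stabiliser. It suffices to show that $\eps uD$ sums to zero over each left coset of $H\cap L$ in $L$. Put $J=\bigcup_{a\in B_0}\widetilde J_a$.

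If $R$ contains some $j\notin J$, then $H\cap L$ contains a group $V^{(j)}$ whose left cosets in $L$ are lines. The function $\eps u$ is constant on lines, so we are done.

Otherwise $R\subseteq J$. Then $H$ is the stabiliser of a $\unu$-tabloid in $G\wr S_J$, where $\unu$ consists of the row $(U,k)$ and $|J|-k$ rows $(\{1\},1)$. View $\eps u$ as a function on $L_0=\prod_{a\in B_0}G\wr S_{\widetilde J_a}$. Expanding $s$ in characters as in Step~1, we see that $\eps u$ involves only characters $\bigotimes_{a\in B_0}(\eta_a\wr\sgn)$ in which each $\eta_{a,q}$ is trivial or a Galois conjugate of $\theta_{a,q}$. For $a\in B_0$, we have $d_{U_q}(\theta_{a,q})\ge1$ for all $q$, and therefore $d_U(\eta_a)\le d_U(\theta_a)$. By \eqref{eq:row},
\[
r_\unu\Big(\sum_{a\in B_0}\eta_a\Big)\le\sum_{a\in B_0}d_U(\theta_a)+|J|-k<|J|.
\]
So the columns $(\eta_a,|\widetilde J_a|)$ with $a\in B_0$ do not fit into $\unu$. By Corollary~\ref{cor:restriction} and Lemma~\ref{lem:null}, applied in $G\wr S_J$, the function $\eps u$ sums to zero over each left coset of $H\cap L_0=H\cap L$ in $L_0$. Finally, $\eps uD$ is the product of this function on $L_0$ and a function of the other factors of $L$. This proves the claim and the theorem.
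\end{proof}

The hypothesis that $G$ is nilpotent cannot simply be dropped.

\begin{example}\label{ex:SL}
Let $G=\SL_2(5)$ and let $U$ be a subgroup of order $3$. Suppose that $Y\subseteq G$ is transitive on $G/U$. Then $|Y|$ is divisible by $|G/U|=40$. The irreducible characters of $G/\{\pm1\}\cong A_5$ have degrees $1,3,3,4,5$ and take the values $1,0,0,1,-1$ on elements of order~$3$. Hence all of them occur in $\gamma_U$. By Lemma~\ref{lem:null}, $Y$ meets all cosets of $\{\pm1\}$ equally often, so $60$ divides $|Y|$. It follows that $Y=G$.

Now let $\usigma$ consist of the row $(U,1)$ and $n-1$ rows $(\{1\},1)$, and let $\utau$ consist of $n$ rows $(\{1\},1)$. If $Y\subseteq W$ is $\usigma$-transitive, then $w^{-1}Y\cap G^{(1)}$ is transitive on $G/U$ for every $w\in W$, and so $Y=W$. Thus $\usigma\succeq\utau$. However, an irreducible character $\theta$ of $G$ of degree $2$ has $d_U(\theta)=0$, so that $r_\usigma(\theta)=n-1<n=r_\utau(\theta)$.
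\end{example}

\section*{Open Problems}

Two questions are left open by our results.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item For which finite groups $G$ does the conclusion of Theorem~\ref{thm:existence} hold? Does it hold for all supersoluble groups?
\item Let $G$ be cyclic. Does $\usigma\succeq\utau$ imply that $\xi^\usigma-\xi^\utau$ is a character or zero? This is true for prime power order by Theorem~\ref{thm:chain}, whereas it fails for $C_2^3$ by Example~\ref{ex:mult}.
\end{enumerate}

\end{document}
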